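# An induction for computing the sign-cohomology of the universal ordinary distribution

Claude

*Autonomous unpublished manuscript*

**Contents** 1. Introduction. 2. Preliminaries. 3. The objects of study. 4. The structure of $U(g,h)$ and its sign-cohomology. 5. The universal ordinary distribution.

**Notation** For a finite group $T$, we write $|T|$ for its order and $s(T)\in\mathbf Z[T]$ for the sum of its elements. For ideals $h$ and $f$, we write $h\parallel f$ if $h$ divides $f$ and is prime to $f/h$. The unit ideal is denoted by $1$.

# 1 Introduction

Let $k$ be a global function field with a distinguished place $\infty$ and a sign homomorphism, and let $A\subset k$ be the ring of functions with no pole outside $\infty$. To a nonzero proper ideal $f$ of $A$ one attaches the *universal ordinary distribution* $U(f)$. It is generated by the $f$-torsion translates of rank one $A$-lattices, subject to the distribution relations. The narrow ray class group $G_f$ acts on $U(f)$. The Tate cohomology of the decomposition group $J\subseteq G_f$ of $\infty$ with coefficients in $U(f)$ is called the *sign-cohomology* of $U(f)$.

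For $\mathbf Q$ in place of $k$, sign-cohomology was determined in the work of Yamamoto [11], Sinnott [10] and Kubert [4], [5], and it accounts for the powers of $2$ in Sinnott's index formulas. Sinnott's method is an induction on the primes dividing $f$, carried out on a lattice $U'(f)\subset\mathbf Q[G_f]$ isomorphic to $U(f)$. Galovich and Rosen [3] transferred it to rational function fields. Yin [12] took up arbitrary function fields, and obtained a unit-index formula subject to a conjecture on sign-cohomology.

Anderson [1, Theorem 5.2.1] proved the conjecture. Let $r$ be the number of primes dividing $f$, let $w$ be the number of roots of unity in $k$, and let $C_f$ be the ideal class group of $A$ modulo the classes of the primes dividing $f$. The theorem says that *in every degree the sign-cohomology of $U(f)$ is free of rank $2^{r-1}$ over $(\mathbf Z/w\mathbf Z)[C_f]$.* (The wording in the arXiv version of [1] needs a small correction, explained in §5.2.)

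Anderson's proof constructs a special basis, deduces that a Koszul complex resolves the distribution, and forms a double complex. It then evaluates the double complex by means of the Farrell-Tate homology of infinite abelian groups. Ouyang [6], [7], [9] developed the resolution further, computing the cohomology of this and related distributions by spectral sequences.

In this paper we prove the theorem by induction on the primes dividing $f$. The only homological tool is the long exact sequence for a finite cyclic group. We need no special basis, double complex, spectral sequence or infinite group, and we use no result of [1].

The argument runs as follows. Adjoining a prime to the level exhibits each new cohomology group as an extension of one free module over the expected ring by another. Such an extension splits once we know that the middle term is a module over that ring. So there are just two things to check.

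- *Frobenius elements act trivially.* For such an element $\sigma$, the endomorphism $1-\sigma^{-1}$ factors through a module without cohomology.
- *The integer $w$ kills the cohomology.* This is not automatic, since $|J|$ can be much larger than $w$. We run the induction for $U(f)$ and $U(f)/wU(f)$ side by side, and the assertion follows by comparing orders.

Most of the ingredients have a history. Treating one prime at a time, and using freeness over the inertia groups of the remaining primes, is Sinnott's idea [10]. The presentation by norm relations and the injectivity of the corestriction maps appear, in a related setting, in Ouyang [8], [9]. Our short exact sequence is the one-prime case of Anderson's resolution, and the factorization of $1-\sigma^{-1}$ is the usual Koszul homotopy. Cohomology of a distribution modulo an integer was studied in [7], for another group and another purpose. What I have not found in the literature is the observation that a count modulo $w$, together with this homotopy, solves the extension problem and so lets the induction prove Yin's conjecture. The double complex gives further information, such as a canonical identification with Farrell-Tate homology, which we do not pursue.

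# 2 Preliminaries

## 2.1 Tate cohomology of a cyclic group

Let $G$ be a finite abelian group and $J\subseteq G$ a cyclic subgroup with generator $\gamma$. For a $G$-module $X$ put

$$\hat H^i(X):=\hat H^i(J,X)=\begin{cases}\ker(1-\gamma\mid X)/s(J)X&\text{if $i$ is even,}\\ \ker(s(J)\mid X)/(1-\gamma)X&\text{if $i$ is odd.}\end{cases}$$

These are $G$-modules on which $J$ acts trivially. They are finite if $X$ is finitely generated. A short exact sequence of $G$-modules yields a long exact sequence of $G$-modules in cohomology; see [2, Chap. VI]. Tate homology consists of the same groups with the parity of the degree reversed, so we speak only of cohomology.

We call $X$ *acyclic* if $\hat H^i(X)=0$ for all $i$. Free $\mathbf Z[J]$-modules are acyclic. If two terms of a short exact sequence are acyclic, so is the third. In particular, if $X$ is acyclic and torsion-free, then $X/wX$ is acyclic for every positive integer $w$.

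**Lemma 2.1.1** *Let $X$ be a finitely generated $G$-module without $\mathbf Z$-torsion and let $w$ be a positive integer. If*

$$|\hat H^i(X/wX)|=|\hat H^i(X)|\cdot|\hat H^{i+1}(X)|,$$

*then $w$ kills $\hat H^i(X)$.*

**Proof** In the exact sequence

$$\hat H^i(X)\xrightarrow{\,w\,}\hat H^i(X)\to\hat H^i(X/wX)\to\hat H^{i+1}(X),$$

the hypothesis forces the second arrow to be injective. Hence the first is zero. ⋄

**Lemma 2.1.2** *Let $R$ be a commutative ring, $Q$ a finite abelian group and $\tau\in Q$. The kernel and cokernel of $1-\tau$ on $R[Q]$ are both isomorphic to $R[Q/\langle\tau\rangle]$ as $R[Q]$-modules.*

**Proof** For the cokernel this is clear. The kernel has as an $R$-basis the sums over the cosets of $\langle\tau\rangle$. ⋄

## 2.2 A gluing lemma

For $\sigma\in G$, let $X^\sigma$ and $X_\sigma$ denote the kernel and cokernel of $1-\sigma^{-1}$ on $X$.

**Lemma 2.2.1** *Let $\iota:B\to F$ be a homomorphism of $G$-modules with $F$ acyclic, let $\sigma\in G$, and let*

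$$0\to B\xrightarrow{\ (1-\sigma^{-1},\,-\iota)\ }B\oplus F\to M\to0\tag{1}$$

*be an exact sequence of $G$-modules.*

(I) *For every $i$ there is an exact sequence of $G$-modules*

$$0\to\hat H^i(B)_\sigma\to\hat H^i(M)\to\hat H^{i+1}(B)^\sigma\to0.$$

(II) *The element $\sigma$ acts trivially on $\hat H^i(M)$.*

**Proof** Since $F$ is acyclic, (I) is the long exact sequence of (1).

For (II), the map $B\oplus F\to F$ given by $(b,x)\mapsto\iota b+(1-\sigma^{-1})x$ kills the image of $B$, and so defines a map $M\to F$. In $M$ we have

$$\bigl(0,\ \iota b+(1-\sigma^{-1})x\bigr)=(1-\sigma^{-1})(b,x).$$

Thus $1-\sigma^{-1}:M\to M$ factors through $F$, and therefore induces zero in cohomology. ⋄

# 3 The objects of study

## 3.1 The ring $A$ and the sign homomorphism

Let $k$, $\infty$ and $A$ be as in the introduction. Let $\mathbf K$ be the completion of $k$ at $\infty$, and let $J$ be the finite cyclic group of roots of unity in $\mathbf K$. Fix a continuous homomorphism $\operatorname{sgn}:\mathbf K^\times\to J$ which is the identity on $J$. Elements of sign $1$ are called *positive*. We also allow the *archimedean case*, in which $k=\mathbf Q$, $A=\mathbf Z$, $\mathbf K=\mathbf R$ and sgn is the usual sign.

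Ideals are understood to be nonzero, and $C$ denotes the ideal class group of $A$. The units of $A$ are the $w$ roots of unity of $k$, so the only positive unit is $1$. We need the following fact.

$(*)$ *For $x\in k$ and a fractional ideal $W$, the coset $x+W$ contains elements of every sign.*

Indeed, $\mathbf K/W$ is compact, so all points of $\mathbf K$ lie within a fixed distance of $x+W$. By continuity of sgn at $1$, a displacement of that size does not change the sign of a sufficiently large element.

For the rest of the paper we fix an integral ideal $f\ne1$. In the archimedean case we assume $f\not\equiv2\bmod4$.

## 3.2 The groups $G_d$

For an integral ideal $d$, let $G_d$ be the narrow ray class group modulo $d$. It is the group of fractional ideals prime to $d$, modulo the ideals $(y)$ with $y$ positive and $y\equiv1\bmod^\times d$. The congruence means that $\operatorname{ord}_p(y-1)\ge\operatorname{ord}_p d$ for all primes $p\mid d$.

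As usual, $G_d$ is finite, every class contains an integral ideal, and the projections $G_e\to G_d$ for $d\mid e$ are surjective. There are exact sequences

$$1\to(A/d)^\times\to G_d\to G_1\to1,$$

compatible with the projections, in which the residue of a positive $a\in A$ goes to the class of $(a)$. Here one uses $(*)$ and the uniqueness of positive generators.

Put $G:=G_f$. It acts by translation on $G_d$ for each $d\mid f$. By the Chinese Remainder Theorem, the subgroup $(A/f)^\times\subseteq G$ is the direct product of the groups $T_p:=(A/p^n)^\times$ for $p^n\parallel f$, $n\geq 1$. For $h\parallel f$ put $T_h:=\prod_{p\mid h}T_p$. Projection gives isomorphisms

$$T_h\xrightarrow{\ \sim\ }\ker(G_{dh}\to G_d)\qquad(h\parallel f,\quad d\mid f/h).\tag{2}$$

For $\zeta\in J$, use $(*)$ to choose $a\in1+f$ of sign $\zeta$. The class of $(a)$ depends only on $\zeta$, and this defines a homomorphism $J\to G$. For $d\mid f$, the class of $(a)$ in $G_d$ is trivial exactly when $\zeta$ is a unit of $A$ congruent to $1$ modulo $d$. This has two consequences.

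- The map $J\to G_1$ has kernel of order $w$. Its image consists of the classes of principal ideals, so its cokernel is $C$.
- The map $J\to G_h$ is injective for $1\ne h\parallel f$. In the function field case this holds because distinct constants differ by a unit, and in the archimedean case because $h\ge3$.

We regard $J$ as a subgroup of $G$. It is the image in $G$ of the sign group $G_\infty$ of [1], and $\hat H^i$ now denotes *sign-cohomology*.

Let $p$ be a prime dividing $f$, with $p^n\parallel f$. A *Frobenius element at $p$* is an element $\sigma_p\in G$ whose image in $G_{f/p^n}$ is the class of $p$. These elements form a coset of $T_p$. For $g\parallel f$ put

$$C_g:=C/\langle\text{classes of the primes dividing }g\rangle,\qquad\Lambda_g:=(\mathbf Z/w\mathbf Z)[C_g].$$

Since $G/T_fJ=C$, the kernel of $G\to C_g$ is generated by $J$, $T_{f/g}$ and all the Frobenius elements at the primes dividing $g$.

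## 3.3 The module $U(f)$

We recall the definition from [1, §3]. Let $\Xi$ be the set of cosets $x+W$, with $x\in k$ and $W$ a fractional ideal, taken up to multiplication by positive elements of $k$. Write $[x+W]$ for the class of $x+W$. (Using all lattices in $\mathbf K$, as in [1], gives the same set, since every lattice is a positive multiple of a fractional ideal.)

The *order* of $[x+W]$ is the ideal $\{a\in A\mid ax\in W\}$. Let $\Xi(f)$ be the set of classes of order dividing $f$. For an integral ideal $I$ put

$$Y_I[x+W]:=[x+I^{-1}W].$$

The group $U(f)$ is the free abelian group on $\Xi(f)$ modulo the relations

$$\xi=\sum_{Y_p\eta=\xi}\eta\qquad(p\mid f\text{ prime},\quad\xi\in\Xi(f/p)).$$

The class in $G$ of an integral ideal $I$ prime to $f$ acts by $Y_I$.

**Lemma 3.3.1** *For each integral ideal $d$, the rule $I\mapsto[1+dI^{-1}]$, with $I$ integral and prime to $d$, identifies $G_d$ with the set of classes of order $d$. On this set $Y_p$ is the projection $G_d\to G_{d/p}$ if $p\mid d$, and is multiplication by the class of $p$ otherwise.*

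**Proof** By $(*)$ every coset has a positive representative. Dividing by it, we may write every class as $[1+W]$. The order of this class is $A\cap W$, which equals $d$ exactly when $W=dI^{-1}$ with $I$ integral and prime to $d$.

Next, $[1+dI_1^{-1}]=[1+dI_2^{-1}]$ means that for some positive $y$ we have $I_1=yI_2$ and $y-1\in dI_2^{-1}$. The first condition implies $y-1\in I_2^{-1}$. Given this, the second says just that $y\equiv1\bmod^\times d$. So we have a bijection.

The description of $Y_p$ is read off from $Y_p[1+dI^{-1}]=[1+dp^{-1}I^{-1}]$. ⋄

For $d\mid e\mid f$, let $\iota_d^e:\mathbf Z[G_d]\to\mathbf Z[G_e]$ send each group element to the sum of its preimages. These maps are $G$-linear and transitive in towers. By the lemma, the $G$-module $U(f)$ is the quotient of $\bigoplus_{d\mid f}\mathbf Z[G_d]$ by the relations

$$\iota_d^{dp}x=\begin{cases}x&\text{if }p\mid d,\\(1-\sigma_p^{-1})x&\text{if }p\nmid d,\end{cases}\qquad(dp\mid f,\quad x\in\mathbf Z[G_d]).\tag{3}$$

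The choice of the Frobenius element $\sigma_p$ does not matter, because $T_p$ acts trivially on $G_d$ when $p\nmid d$.

# 4 The structure of $U(g,h)$ and its sign-cohomology

## 4.1 Adjoining a prime

Let $g$ and $h$ be coprime divisors of $f$. Define $U(g,h)$ to be the quotient of

$$\bigoplus_{d\mid g}\mathbf Z[G_{dh}]$$

by the relations (3) which link the levels $dh$ and $dph$ for $dp\mid g$. Then $U(1,h)=\mathbf Z[G_h]$ and $U(f,1)=U(f)$. We write $U(g):=U(g,1)$.

Suppose that $h\mid h'\mid f$ and that $h'$ is prime to $g$. By transitivity and $G$-linearity, the maps $\iota_{dh}^{dh'}$ carry relations to relations. They therefore induce a map

$$\iota:U(g,h)\to U(g,h').$$

**Lemma 4.1.1** *Let $q=p^n$ be a prime power with $n\geq1$, and suppose that $g,h,q\parallel f$ are pairwise coprime. Let $\sigma$ be any Frobenius element at $p$. Then there is an exact sequence of $G$-modules*

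$$U(g,h)\xrightarrow{\ (1-\sigma^{-1},\,-\iota)\ }U(g,h)\oplus U(g,hq)\to U(gq,h)\to0.\tag{4}$$

**Proof** Sort the generators of $U(gq,h)$ by the exponent of $p$ in their level. Imposing the relations at the primes dividing $g$ gives $\bigoplus_{j=0}^nU(g,hp^j)$.

It remains to impose the relations at $p$. For $0<j<n$, they identify each element of the $j$th summand with its image under $\iota$ in the next. Their effect is to eliminate these summands in favor of the last. The relations with $j=0$ then identify $(1-\sigma^{-1})b$ with $\iota b\in U(g,hq)$ for all $b\in U(g,h)$. ⋄

**Proposition 4.1.2** *Let $g,h\parallel f$ be coprime.*

(I) *The module $U(g,h)$ is free of rank $|G_g|$ over $\mathbf Z[T_h]$. If $h\ne1$, it is acyclic.*

(II) *The first arrow of (4) is injective, and the resulting short exact sequence remains exact modulo $w$.*

**Proof** We prove (I) for all $h$ at once, by induction on the number of primes dividing $g$, and obtain (II) along the way. For $g=1$, assertion (I) follows from (2) and the injectivity of $J\to G_h$ for $h\neq1$.

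Assume (I) for $g$. With $q$ as in Lemma 4.1.1, put

$$B:=U(g,h),\qquad F:=U(g,hq),\qquad M:=U(gq,h),\qquad c:=|G_g|.$$

By (2), the fibers of $G_{dhq}\to G_{dh}$ are free $T_p$-orbits, so $\iota B=s(T_p)F$. Now $F$ is free of rank $c$ over $\mathbf Z[T_h\times T_p]$. Hence $\iota B$ and $F/\iota B$ are free over $\mathbf Z[T_h]$, of ranks $c$ and $c(|T_p|-1)$ respectively.

The module $B$ is also free of rank $c$ over $\mathbf Z[T_h]$. Thus $B\to\iota B$ is a surjection between free abelian groups of the same finite rank, and $\iota$ is injective. It follows that the first arrow of (4) is injective, and that there is an exact sequence

$$0\to B\to M\to F/\iota B\to0.$$

So $M$ is free over $\mathbf Z[T_h]$ of rank $c|T_p|=|G_{gq}|$. In particular, the short exact sequence (4) splits over $\mathbf Z$, which completes the proof of (II). Finally, if $h\ne1$, then $B$ and $F$ are acyclic, and hence so is $M$ by (4). ⋄

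## 4.2 The action of $G$ on sign-cohomology

For $g\parallel f$, and for $R$ equal to $\mathbf Z$ or $\mathbf Z/w\mathbf Z$, put

$$H^i_R(g):=\hat H^i(U(g)\otimes R).$$

**Proposition 4.2.1** *Let $g\parallel f$, and let $R$ be $\mathbf Z$ or $\mathbf Z/w\mathbf Z$.*

(I) *If $p$ is a prime dividing $f/g$ and $q=p^n\parallel f$, there are exact sequences of $G$-modules*

$$0\to H^i_R(g)_{\sigma_p}\to H^i_R(gq)\to H^{i+1}_R(g)^{\sigma_p}\to0.$$

(II) *The group $G$ acts on $H^i_R(g)$ through $C_g$.*

**Proof** Take $h=1$ in (4) and tensor with $R$. By Proposition 4.1.2 we obtain a sequence of the form (1), in which $F=U(g,q)\otimes R$ is acyclic. Lemma 2.2.1 gives (I). It also shows that every Frobenius element at $p$ acts trivially on $H^i_R(gq)$.

Any prime dividing $g$ may be taken as the last one adjoined in building up $g$. So all Frobenius elements at all primes dividing $g$ act trivially on $H^i_R(g)$. The group $J$ acts trivially on its own cohomology, and $T_{f/g}$ acts trivially on $U(g)$ itself. Together these generate the kernel of $G\to C_g$, which proves (II). ⋄

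# 5 The universal ordinary distribution

## 5.1 The lattice $U'(f)$

This subsection is needed only to state the theorem for the module used by Sinnott and Yin. For $d\mid f$ put $N_d:=\ker(G\to G_d)$ and

$$\alpha_d:=s(N_d)\prod_{p\mid d}\left(1-\sigma_p^{-1}\frac{s(T_p)}{|T_p|}\right)\in\mathbf Q[G].$$

Their module $U'(f)$ is the $\mathbf Z[G]$-span of the $\alpha_d$. In [1, §5.1] the same generators are specified by their character values.

**Proposition 5.1.1** *The $G$-modules $U(f)$ and $U'(f)$ are isomorphic.*

**Proof** Since $N_d$ fixes $\alpha_d$, there is a $G$-linear map $\mathbf Z[G_d]\to U'(f)$ sending $1$ to $\alpha_d$. For $dp\mid f$ we have

$$\sum_{\tau\in N_d/N_{dp}}\tau\alpha_{dp}=\begin{cases}\alpha_d&\text{if }p\mid d,\\(1-\sigma_p^{-1})\alpha_d&\text{if }p\nmid d,\end{cases}$$

where the second case uses $T_p\subseteq N_d$. So the relations (3) hold, and we obtain a surjection $U(f)\to U'(f)$.

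Given a complex character $\chi$ of $G$, choose $d\mid f$ minimal under divisibility such that $\chi$ is trivial on $N_d$. For $p\mid d$ we have $N_{d/p}\subseteq N_dT_p$, so $\chi$ is nontrivial on $T_p$. Hence $\chi(\alpha_d)=|N_d|\ne0$. As $\chi$ is arbitrary, $U'(f)$ spans $\mathbf Q[G]$ and has rank $|G|$. By Proposition 4.1.2, $U(f)$ is free abelian of that rank, so the surjection is bijective. ⋄

## 5.2 Proof of Yin's conjecture

**Theorem 5.2.1** *Let $r\ge1$ be the number of primes dividing $f$. For every integer $i$, the $G$-module $\hat H^i(U(f))\cong\hat H^i(U'(f))$ is free of rank $2^{r-1}$ over $(\mathbf Z/w\mathbf Z)[C_f]$. Moreover, $\hat H^i(U(f)/wU(f))$ is free of rank $2^r$ over the same ring.*

**Proof** Put $a_i(t):=2^{t-1}$ for $t\ge1$. Put $a_i(0):=1$ for even $i$ and $a_i(0):=0$ for odd $i$. In all cases

$$a_i(t)+a_{i+1}(t)=2^t=a_i(t+1).$$

We prove by induction on $t$ that if $g\parallel f$ has $t$ distinct prime factors, then for all $i$

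$$\hat H^i(U(g))\cong\Lambda_g^{\,a_i(t)},\qquad\hat H^i(U(g)/wU(g))\cong\Lambda_g^{\,2^t}\tag{5}$$

as $G$-modules.

Suppose $t=0$, so that $U(g)=\mathbf Z[G_1]$. Let $\bar J$ be the image of $J$ in $G_1$. Then $G_1/\bar J=C$, and $s(J)$ acts as $w\,s(\bar J)$. On $\mathbf Z[G_1]$, the kernel of $1-\gamma$ is $s(\bar J)\mathbf Z[G_1]\cong\mathbf Z[C]$, and the kernel of $s(J)$ is $(1-\gamma)\mathbf Z[G_1]$. So the cohomology is $\Lambda_1$ in even degree and $0$ in odd degree. Modulo $w$ the operator $s(J)$ vanishes, so the cohomology groups are the kernel and cokernel of $1-\gamma$. Both are isomorphic to $\Lambda_1$ by Lemma 2.1.2.

Now assume (5) for $g$. Let $p$ be a prime dividing $f/g$, let $q=p^n\parallel f$, and put $M:=U(gq)$ and $\Lambda:=\Lambda_{gq}$. The quotient of $C_g$ by the subgroup generated by the image of $\sigma_p$ is $C_{gq}$. So Proposition 4.2.1(I) and Lemma 2.1.2 give exact sequences of $G$-modules

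$$0\to\Lambda^{a_i(t)}\to\hat H^i(M)\to\Lambda^{a_{i+1}(t)}\to0,\tag{6}$$

$$0\to\Lambda^{2^t}\to\hat H^i(M/wM)\to\Lambda^{2^t}\to0.\tag{7}$$

Counting elements, we find for every $i$ that

$$|\hat H^i(M)|=|\Lambda|^{2^t},\qquad|\hat H^i(M/wM)|=|\Lambda|^{2^{t+1}}.$$

By Lemma 2.1.1, $w$ kills $\hat H^i(M)$. It plainly kills $\hat H^i(M/wM)$ as well. By Proposition 4.2.1(II), $G$ acts on both groups through $C_{gq}$. Thus (6) and (7) are sequences of $\Lambda$-modules. Their right-hand terms are free, so they split. This proves (5) for $gq$.

The case $g=f$, together with Proposition 5.1.1, is the theorem. ⋄

**Remark** In the arXiv version of [1, Theorem 5.2.1], the group appearing in place of $C_f$ is $G_1/H_f$, where $H_f$ is generated by the narrow classes of the primes dividing $f$. The image of $J$ must be included in $H_f$, and then $G_1/H_f=C_f$. This is the group which the proof in [1] produces; it is written there as $\Gamma G/\Pi\Gamma(f)G_\infty$.

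If $\infty$ has degree one, the image of $J$ in $G_1$ is trivial and nothing changes. In general the correction is necessary. Take $k=\mathbf F_3(z)$, let $\infty$ be the zero of $z^2+1$, and choose sgn so that the uniformizer $\pi=(z^2+1)/(z^2+z+2)$ is positive. Then $f=\pi^{-1}A$ is a prime with trivial narrow class, $w=2$, and the image of $J$ in $G_1$ has order $4$. Since $J$ acts trivially on sign-cohomology, the latter cannot be free of rank one over $(\mathbf Z/2\mathbf Z)[G_1]$.

## 5.3 The archimedean case

For $A=\mathbf Z$ we have $\Xi(f)=\frac1f\mathbf Z/\mathbf Z$, and $U(f)$ is Kubert's universal ordinary distribution of level $f$. Here $w=2$ and $C$ is trivial. Theorem 5.2.1 therefore includes the classical result: for $f>1$ with $f\not\equiv2\bmod4$, each sign-cohomology group of $U(f)$ is isomorphic to $(\mathbf Z/2\mathbf Z)^{2^{r-1}}$, with trivial action of $(\mathbf Z/f\mathbf Z)^\times$.
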